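# Sharp interfaces and non-uniqueness in the nonlocal Cahn–Hilliard model with obstacle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burkovska and Gunzburger showed that, when their interface parameter $\xi$ vanishes, solutions of the nonlocal Cahn–Hilliard obstacle problem take only the values $\pm1$, *provided* that a level set of the unknown solution is null. We replace this proviso by a necessary and sufficient condition on the kernel $\gamma$. Among kernels whose Laplacian is a finite measure, and on domains containing an interaction ball, pure phases are preserved if and only if $\gamma$ is subharmonic away from the origin. We also show that their uniqueness theorem fails at $\xi=0$, even for kernels of class $C^{1,\beta}$ with $\beta$ arbitrarily close to $1$. Uniqueness holds for $C^{1,1}$ kernels.

## 1. Setting and results

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. The kernel hypotheses of [1] are:

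- **(H1)** $\gamma\in L^1(\mathbb R^n)$ is radial and nonnegative. Its support lies in $\overline B_\delta$ and contains a neighbourhood of $0$.
- **(H2)** $\gamma\in W^{1,1}(\mathbb R^n)$.

We always assume (H1). We treat both settings of [1]: the *regional* one, $\widetilde\Omega=\Omega$, and the *Neumann* one, $\widetilde\Omega=\{\gamma*1_\Omega>0\}$. Put $\Omega_I=\widetilde\Omega\setminus\Omega$ and $c_\gamma=\gamma*1_{\widetilde\Omega}$.

For $v\in L^2(\Omega)$, let $\tilde v$ be the extension that vanishes outside $\widetilde\Omega$ and satisfies the nonlocal flux condition $c_\gamma\tilde v=\gamma*\tilde v$ on $\Omega_I$ (see Lemma 1). Set
$$Kv=(\gamma*\tilde v)|_\Omega,\qquad \mathcal K=\{v\in L^2(\Omega):|v|\le1\}.$$
The interface parameter is $\xi=c_\gamma-c_F\ge0$, where $c_F$ is the coefficient of the obstacle potential. The problem is
$$\partial_tu=\Delta w,\quad \partial_nw=0,\quad \lambda:=w+Ku-\xi u\in\partial I_{[-1,1]}(u),\quad u(0)=u_0\in\mathcal K.\tag{1}$$

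A *solution* has $u(t)\in\mathcal K$, $u\in H^1(0,T;H^1(\Omega)')$ and $w\in L^2(0,T;H^1(\Omega))$ for all $T$. It satisfies the first two equations weakly, and $\lambda u=|\lambda|$ a.e. This is problem $(\mathcal P)$ of [1]. Uniqueness always refers to $u$.

A function $v$ is *pure* if $|v|=1$ a.e. The *mushy region* is $Z(t)=\{|u(t)|<1\}$.

### Previous results

Burkovska and Gunzburger [1, Theorems 4.1–4.3] prove the following.

1. Solutions exist under (H1) and (H2).
2. They are unique if, in addition, $\xi>0$ on $\overline\Omega$.
3. If $\xi\equiv0$ and $\{w(t)+Ku(t)=0\}$ is null for a.e. $t$, then $u$ is pure.

The hypothesis in 3 concerns the unknown solution, and [1] discusses its validity only for certain one-dimensional steady states. The time-discrete sharp-interface theorem in the later non-isothermal work [2] has the same proviso. Colli, Krejčí, Rocca and Sprekels [3] develop a well-posedness theory for a related abstract inclusion, which covers existence at $\xi=0$.

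Unconditional results are known for other equations. For the Stefan problem, mushy regions do not grow under suitable conditions on the heat source [4], and heating can create them [5]. Characteristic functions are preserved by one-phase congested aggregation with Newtonian [6] or screened Newtonian [7] attraction. These works motivate looking for a sign condition. I know of no earlier unconditional purity theorem, or example of non-uniqueness, for (1).

### New results

Our first two theorems assume

- **(M)** $\Delta\gamma$ is a finite signed measure.

This includes all $W^{2,1}$ kernels, tent kernels and truncated Newtonian kernels. Since $\gamma$ has compact support, we can write
$$\Delta\gamma=\nu-c\,\delta_0,\qquad \nu(\{0\})=0,\qquad c=\nu(\mathbb R^n).$$
Thus $\nu\ge0$ means that $\gamma$ is subharmonic in $\mathbb R^n\setminus\{0\}$.

**Theorem A (sharp interfaces).** *Assume (M) and $\xi\equiv0$. For every $u_0\in\mathcal K$ there is a unique solution, and $u\in C([0,\infty);L^1(\Omega))$.*

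*(i) If $\nu\ge0$, then for all $0\le s\le t$,*
$$1-|u(t)|\le e^{c(t-s)}\,(1-|u(s)|)\quad\text{a.e. in }\Omega.\tag{2}$$
*In particular $Z(t)\subset Z(s)$ up to null sets, and pure data remain pure at every time.*

*(ii) If $\nu\not\ge0$ and $\Omega$ contains a closed ball of radius $\delta$, there is a pure datum, whose interface consists of three spheres, such that*
$$\liminf_{t\downarrow0}\frac1t\int_\Omega(1-|u(t)|)\,dx>0.\tag{3}$$

*(iii) If $\gamma\in W^{2,1}$, then $\nu\not\ge0$. Moreover, on any $\Omega$, every pure $v$ for which $Kv$ is not harmonic can be changed on an arbitrarily small ball into a pure datum satisfying (3).*

The kernels in (i) can be listed. Let $G_\rho$ be the Green function of $B_\rho$ with pole at $0$, extended by zero. Then $\Delta G_\rho+\delta_0$ is the uniform probability measure on $\partial B_\rho$. Since $\nu$ is radial, the kernels in (i) are exactly the mixtures $\int_{(0,\delta]}G_\rho\,d\mu(\rho)$ with $\mu\ge0$ finite and nonzero. Examples, all satisfying (H1) and (H2), are
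$$(\delta-|x|)_+\ \ (n=1),\qquad \log_+(\delta/|x|)\ \ (n=2),\qquad (|x|^{-1}-\delta^{-1})_+\ \ (n=3).$$
A continuously or smoothly truncated Gaussian has $\nu\not\ge0$. Since $w+Ku=0$ on $Z(t)$, the proviso of [1] fails at all small positive times for the data in (ii) and (iii).

**Theorem B (separation of diffuse data).** *In case (i), assume that $n\ge2$ or that $\nu$ has a density. Then $|Z(t)|\downarrow0$ as $t\to\infty$ for all $u_0$ in a dense $G_\delta$ subset of $(\mathcal K,\|\cdot\|_{L^1})$.*

**Theorem C (non-uniqueness).** *Consider the regional problem on $\Omega=(-\pi,\pi)$. For every $\alpha\in(0,1)$ there is a kernel $\gamma\in C^{1,1-\alpha}(\mathbb R)$, satisfying (H1) and (H2) and with $c_\gamma$ constant on $\Omega$, such that (1) with $\xi\equiv0$ has a continuum of solutions with the same initial datum.*

We also need the following extension of the well-posedness results of [1]. Its proof uses standard methods.

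**Theorem D.** *Under (H1) alone, (1) has a solution for every $u_0\in\mathcal K$. It is unique if $\inf\xi>0$, or if*
$$|\hat\gamma(\kappa)|\le C\,\frac{\log(2+|\kappa|)}{1+|\kappa|^2}.\tag{4}$$

Every $C^{1,1}$ kernel satisfies (M), and (M) implies (4). So Theorem C is optimal on the Hölder scale.

**Notation.** We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Let $\mathcal G$ be the inverse of the Neumann operator $-\Delta$ on mean-zero functions, and let $\|f\|_{-1}=\|\nabla\mathcal Gf\|$. By mass conservation the data $u_0\equiv\pm1$ give constant solutions, so we exclude them.

## 2. Existence and uniqueness

Let $v^\circ$ denote the extension of $v$ by zero.

**Lemma 1.** *The extension $\tilde v$ is well defined, and $\tilde v=v^\circ+Sv$ with $S:L^2(\Omega)\to L^2(\Omega_I)$ compact. If $|v|\le1$, then $|\tilde v|\le1$. The operator $K$ is compact and self-adjoint, and*
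$$(Kv,v)\le C\int_{\mathbb R^n}|\hat\gamma|\,|\widehat{v^\circ}|^2.\tag{5}$$

*Proof.* Convolution with $\gamma\in L^1$ is compact between $L^2$ spaces of bounded sets. With Plancherel's theorem, this settles the regional case.

In the Neumann case, let $Az=c_\gamma z-\gamma*z$ on $L^2(\Omega_I)$. The function $c_\gamma$ is continuous and positive on the closure of $\widetilde\Omega$, so $A$ is Fredholm of index zero. It is self-adjoint, and for $z\ne0$,
$$(Az,z)=\tfrac12\iint_{\Omega_I^2}\gamma(x-y)(z(x)-z(y))^2+\int_{\Omega_I}(\gamma*1_\Omega)z^2>0.$$
Hence $A$ is invertible, $Sv=A^{-1}(\gamma*v^\circ)$, and
$$(Kv_1,v_2)=(\gamma*v_1^\circ,v_2^\circ)+\big(A^{-1}(\gamma*v_1^\circ),\gamma*v_2^\circ\big)_{L^2(\Omega_I)}.$$
This gives compactness, symmetry and (5).

If $v\le1$, then $z=Sv-1$ satisfies $Az=\gamma*(v-1)^\circ\le0$. Thus $0\ge(Az,z_+)\ge(Az_+,z_+)$, so $z\le0$. The lower bound is symmetric. ∎

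We use the implicit scheme of [1]: $u^0=u_0$, $u^m\in\mathcal K$, and
$$\begin{gathered}(u^m-u^{m-1},\phi)+\tau(\nabla w^m,\nabla\phi)=0\quad\text{for all }\phi\in H^1(\Omega),\\ \lambda^m:=w^m+Ku^m-\xi u^m,\qquad \lambda^mu^m=|\lambda^m|.\end{gathered}\tag{6}$$
Let $u_\tau,w_\tau,\lambda_\tau$ be the piecewise constant interpolants.

**Proposition 2.** *Let $K$ be any compact self-adjoint operator on $L^2(\Omega)$ such that $R:=\sup_{v\in\mathcal K}\|Kv\|_\infty+\|\xi\|_\infty$ is finite. Then (6) has solutions with $|w^m|\le R$ and $\sum_m\tau\|\nabla w^m\|^2\le C$.*

*Along a sequence $\tau\to0$, we have $u_\tau(t)\rightharpoonup u(t)$ for every $t$, where $(u,w)$ solves (1) and $|w|\le R$. If $\xi\equiv0$, then $Q(t):=(Ku(t),u(t))$ satisfies*
$$\int_s^t\|\nabla w\|^2\le Q(t)-Q(s)\qquad(0\le s\le t).\tag{7}$$

*Proof.* Let $\mathcal K_0$ be the set of $v\in\mathcal K$ with the same mass as $u_0$. The functional $\mathcal E(v)=(\xi v,v)-(Kv,v)$ is bounded and weakly lower semicontinuous on $\mathcal K_0$. Let $u^m$ minimize $\mathcal E(v)+\tau^{-1}\|v-u^{m-1}\|_{-1}^2$ there. By first-order optimality, $u^m$ maximizes $(p,\cdot)$ on $\mathcal K_0$, where
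$$p=Ku^m-\xi u^m-\tau^{-1}\mathcal G(u^m-u^{m-1}).$$
Taking $-\mu$ to be a suitable quantile of $p$, we find $v\in\mathcal K_0$ with $(p+\mu)v=|p+\mu|$. Maximality then forces $(p+\mu)u^m=|p+\mu|$. So (6) holds with $w^m=\mu-\tau^{-1}\mathcal G(u^m-u^{m-1})$. Comparison with $u^{m-1}$ gives
$$\tau\|\nabla w^m\|^2\le\mathcal E(u^{m-1})-\mathcal E(u^m).\tag{8}$$

Where $w^m>R$, we have $\lambda^m>0$, so $u^m=1\ge u^{m-1}$. Testing (6) with $(w^m-R)_+$ shows that this function is constant. It is zero because $u^m\not\equiv1$. Likewise $w^m\ge-R$.

By (8), $\|u_\tau(t)-u_\tau(s)\|_{-1}\le C(|t-s|+\tau)^{1/2}$. The set $\mathcal K_0$ is compact for this distance, which induces the weak $L^2$ topology on it. Along a subsequence, therefore, $u_\tau\to u$ in $(H^1)'$ locally uniformly in time, and $w_\tau\rightharpoonup w$ in $L^2(0,T;H^1)$ for every $T$.

The linear equation passes to the limit. So do $\iint w_\tau u_\tau$ and $\iint u_\tau Ku_\tau$, while $\iint\xi u_\tau^2$ is lower semicontinuous. Hence
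$$\iint|\lambda|\le\liminf\iint\lambda_\tau u_\tau\le\iint\lambda u,$$
and $\lambda u=|\lambda|$ follows. For $\xi\equiv0$, the functional $\mathcal E$ is weakly continuous on $\mathcal K_0$, so (8) gives (7). ∎

**Remark 3.** The same compactness argument applies to a sequence of the solutions just constructed, with $\xi\equiv0$ and weakly convergent data of equal mass. A subsequence converges weakly at every time to a solution that has the limiting datum and satisfies (7).

*Proof of Theorem D.* Existence follows from Lemma 1 and Proposition 2.

Let $v$ be the difference of two solutions with the same datum, and let $y=\|v\|_{-1}^2$. Monotonicity of $\partial I_{[-1,1]}$ gives
$$\tfrac12y'+(\xi v,v)\le(Kv,v).$$
Compactness of $K$ gives $(Kv,v)\le\varepsilon\|v\|^2+C_\varepsilon y$ for every $\varepsilon>0$. If $\inf\xi>0$, Gronwall's lemma yields $y=0$.

Now assume (4). We argue as in Yudovich's uniqueness proof for the Euler equations. We have $\|v^\circ\|_{H^{-1}(\mathbb R^n)}^2\le y$ and $\|v\|\le C$. Splitting the integral in (5) at $|\kappa|=\rho$ gives
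$$(Kv,v)\le Cy\log(2+\rho)+C/\rho.$$
With $\rho=1/y$ we obtain $y'\le Cy\log(2+1/y)$. Osgood's lemma gives $y=0$. ∎

## 3. Strong compactness

In Sections 3–5 we assume (M) and $\xi\equiv0$. The solution is then unique, so it is the one constructed in Proposition 2.

Put $\Gamma=|\Delta\gamma|(\mathbb R^n)$. Since $|\hat\gamma(\kappa)|\le C(1+|\kappa|^2)^{-1}$, the map $K:L^2\to H^1$ is bounded. Define
$$Lv:=-\Delta Kv=cv-\nu*\tilde v,$$
so that $|Lv|\le\Gamma$ for $v\in\mathcal K$. By interior regularity, $\lambda^m\in H^2_{\rm loc}(\Omega)$ and
$$u^m-\tau\Delta\lambda^m=u^{m-1}+\tau Lu^m\quad\text{a.e.}\tag{9}$$

Purity is not preserved under weak limits, and the energy gives no strong compactness. We obtain it from a localized form of the classical $L^1$-contraction argument. We use two standard facts about $z\in H^2_{\rm loc}$:

- $\Delta z=0$ a.e. on $\{z=0\}$;
- Kato's inequality [8]: $1_{\{z>0\}}\Delta z\le\Delta z_+$ in the sense of distributions.

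**Lemma 4.** *On an open set $U$, let $z\in H^2_{\rm loc}$ and $f,g\in L^\infty$ satisfy $f-\tau\Delta z=g$ and $fz\ge0$. Put $E=\{f>0\}\cup\{z>0\}$. For $0\le\zeta\in C_c^\infty(U)$,*
$$\int\zeta f_+\le\int_E\zeta g+\tau\int z_+\Delta\zeta,\qquad \int\zeta|f|\le\int\zeta|g|+\tau\int|z|\,|\Delta\zeta|.$$

*Proof.* We have $1_Ef=f_+$, and $z=0$ on $E\setminus\{z>0\}$. Hence $1_E\Delta z=1_{\{z>0\}}\Delta z\le\Delta z_+$. Multiplying the equation by $\zeta1_E$ gives the first inequality. For the second, add the same inequality for $(-f,-z,-g)$. The two sets $E$ are disjoint. ∎

**Proposition 5.** *For every $t$, $u_\tau(t)\to u(t)$ in $L^1(\Omega)$. Moreover $u\in C([0,\infty);L^1(\Omega))$.*

*Proof.* Write $D_hf=f(\cdot+h)-f$. Since $S$ is compact,
$$\omega(h):=\sup_{v\in\mathcal K}\|D_h\tilde v\|_{L^1(\mathbb R^n\setminus\Omega)}\le|(\Omega-h)\setminus\Omega|+\sup_{v\in\mathcal K}\|D_hSv\|_{L^1(\mathbb R^n)}\to0$$
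as $h\to0$.

Fix $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$, and let $|h|<\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$. Put $d_m=\int\zeta|D_hu^m|$. Then
$$\|D_h\tilde u^m\|_{L^1(\mathbb R^n)}\le d_m+2\|1-\zeta\|_{L^1(\Omega)}+\omega(h).$$
By monotonicity, $D_hu^m\,D_h\lambda^m\ge0$. Apply $D_h$ to (9) and use Lemma 4:
$$d_m\le d_{m-1}+\tau\Gamma\|D_h\tilde u^m\|_{L^1(\mathbb R^n)}+\tau C_\zeta|h|\,\|\nabla\lambda^m\|.$$
We have $\sum_{m\tau\le T}\tau\|\nabla\lambda^m\|\le C_T$. For $\tau\Gamma\le\frac12$ and $m\tau\le T$, the discrete Gronwall lemma gives
$$\|D_h\tilde u^m\|_{L^1}\le C_T\big(\|D_h\tilde u_0\|_{L^1}+\omega(h)+\|1-\zeta\|_{L^1(\Omega)}+C_\zeta|h|\big),$$
with $C_T$ independent of $\zeta$, $h$ and $\tau$.

Let first $h\to0$ and then $\zeta\uparrow1$. By the Kolmogorov–Riesz theorem, all these $u^m$ lie in one compact subset of $L^1(\Omega)$. On that set weak convergence implies strong convergence, which proves both claims. ∎

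## 4. Subharmonic kernels

Assume $\nu\ge0$. Then $c>0$, because $\gamma\ne0$.

*Proof of Theorem A(i).* On $\{|u^m|<1\}$ we have $\lambda^m=0$, hence $\Delta\lambda^m=0$ a.e. So (9) becomes
$$u^{m-1}=(1-c\tau)u^m+\tau\,\nu*\tilde u^m\quad\text{a.e. on }\{|u^m|<1\}.\tag{10}$$
Since $\nu\ge0$ and $|\tilde u^m|\le1$, we have $|\nu*\tilde u^m|\le c$. For $c\tau<1$ it follows that
$$(1-c\tau)(1-|u^m|)\le1-|u^{m-1}|.\tag{11}$$
This also holds, trivially, where $|u^m|=1$. Iterating (11) and applying Proposition 5 gives (2). ∎

Inequality (11) also shows that the scheme (6) itself preserves purity whenever $\tau<1/c$.

*Proof of Theorem B.* By (11), the discrete mushy regions decrease. We may therefore iterate (10) on $\{|u^m|<1\}$:
$$u_0=(1-c\tau)^mu^m+\sum_{i=1}^m\tau(1-c\tau)^{i-1}\,\nu*\tilde u^i.$$
Using Proposition 5 and an a.e. convergent subsequence, we get
$$u_0=e^{-ct}u(t)+\int_0^te^{-cs}\,\nu*\tilde u(s)\,ds\quad\text{a.e. on }Z(t).$$
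Put $V=\int_0^\infty ce^{-cs}u(s)\,ds\in\mathcal K$. Then $u_0=c^{-1}\nu*\widetilde V$ a.e. on $\bigcap_{j\in\mathbb N}Z(j)$.

We have $\hat\nu\to0$ at infinity. If $\nu$ has a density, this is the Riemann–Lebesgue lemma. If $n\ge2$, it holds because $\nu$ is a mixture of uniform measures on spheres. Hence $\mathcal C=\{c^{-1}\nu*\tilde v:v\in\mathcal K\}$ is compact in $L^1(\Omega)$. If $\lim_{t\to\infty}|Z(t)|\ge\varepsilon$, then $u_0$ lies in
$$F_\varepsilon=\{v\in\mathcal K:\ |\{v=\phi\}|\ge\varepsilon\text{ for some }\phi\in\mathcal C\}.$$
By Baire's theorem, it suffices to show that each $F_\varepsilon$ is closed and has empty interior.

Let $v_j\in F_\varepsilon$ converge to $v$, with witnesses $\phi_j$. Along a subsequence, $v_j\to v$ and $\phi_j\to\phi\in\mathcal C$ a.e. Then $v=\phi$ a.e. on $\limsup_j\{v_j=\phi_j\}$, which has measure at least $\varepsilon$. So $F_\varepsilon$ is closed.

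Suppose $F_\varepsilon$ has an interior point. Then it has one with $\|v\|_\infty<1$. For some $\eta>0$, all the functions $v+\eta\sin(jx_1)$ lie in $F_\varepsilon$. Along a subsequence their witnesses converge in $L^1$ to some $\phi$.

Given $\rho>0$, choose a simple function $\psi$ with $|\{|v-\phi-\psi|>\rho\}|<\varepsilon/4$. For large $j$ in the subsequence,
$$|\{|\psi+\eta\sin(jx_1)|\le2\rho\}|\ge\varepsilon/2.$$
By periodic averaging, the limit of the left side is at most $C|\Omega|\sqrt{\rho/\eta}$. This is a contradiction for small $\rho$. ∎

## 5. Creation of mushy regions

For a ball $B\Subset\Omega$ and $f\in H^1(\Omega)$, let $m_B(f)$ be the mean of $f$ over $B$ minus its mean over $\partial B$. This functional is continuous on $H^1(\Omega)$. It vanishes if $f$ is harmonic in $B$, and it is negative if $\Delta f\ge\text{const}>0$ in $B$.

**Proposition 6.** *Let $u_0$ be pure, equal to $1$ on $B$, and equal to $-1$ on a concentric shell adjacent to $B$. If $m_B(Ku_0)<0$, then (3) holds.*

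*Proof.* Suppose instead that $\int(1-|u(t_j)|)=o(t_j)$ for some $t_j\downarrow0$. By (7) and the boundedness of $K:L^2\to H^1$,
$$\int_0^t\|\nabla w\|^2\le\big(K(u(t)+u_0),u(t)-u_0\big)\le C\|u(t)-u_0\|_{-1}\le C\int_0^t\|\nabla w\|.$$
Hence $\int_0^t\|\nabla w\|^2\le Ct$. Since also $|w|\le R$, a subsequence of $W_j=t_j^{-1}\int_0^{t_j}w$ converges weakly in $H^1$ to some $W$.

The corresponding averages of $\lambda$ converge weakly to $\Lambda=W+Ku_0\in H^1(\Omega)$. We have $\lambda u_0\ge\lambda(u_0-u)\ge-C|u-u_0|$, so Proposition 5 gives $\Lambda u_0\ge0$. Thus $\Lambda\ge0$ in $B$ and $\Lambda\le0$ in the shell. Its trace on $\partial B$ therefore vanishes, and
$$m_B(\Lambda)\ge0.\tag{12}$$

Next we show that $W$ is harmonic in $B$. Let $0\le\zeta\in C_c^\infty(B)$. Apply the first inequality of Lemma 4 to (9), with $f=-u^m$ and $z=-\lambda^m$. Here $E=\{u^m<0\}$, the function $z_+$ vanishes off $E$, and $\lambda^m$ and $Lu^m$ are uniformly bounded. Therefore
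$$\int\zeta u^m_--\int\zeta u^{m-1}_-\le C_\zeta\tau\,|E\cap B|\le C_\zeta\tau\|u^m-u_0\|_{L^1}.$$
Summing and passing to the limit gives
$$\int\zeta\,u(t)_-\le C_\zeta\int_0^t\|u(s)-u_0\|_{L^1}\,ds=o(t).$$
Since $1-u=(1-|u|)+2u_-$, it follows that
$$\int W_j\,\Delta\zeta=\frac1{t_j}\int\zeta\,(u(t_j)-1)\longrightarrow0.$$
Nonnegative test functions span $C_c^\infty(B)$, so $W$ is harmonic in $B$. Then $m_B(\Lambda)=m_B(Ku_0)<0$, contradicting (12). ∎

*Proof of Theorem A(ii) and (iii).* It suffices to find a pure $v$ and a small ball $B$ on which $v=1$ and $\Delta Kv\ge\text{const}>0$. Indeed, then $m_B(Kv)<0$. Resetting $v$ to $-1$ on a thin enough shell changes $Kv$ arbitrarily little in $H^1$, so Proposition 6 applies.

(ii) Translate so that $\overline B_\delta(0)\subset\Omega$. By Besicovitch's differentiation theorem, there is $y$ with $0<|y|\le\delta$ such that all small balls centred at $y$ have negative $\nu$-measure. Choose such a ball $Y$ with $\overline Y\subset\Omega\setminus\{0\}$ and $|\nu|(\partial Y)=0$.

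Put $v=1-2\cdot1_Y$. For $x$ near $0$ we have $v(x)=1$ and $\overline B_\delta(x)\subset\Omega$, so
$$\Delta Kv(x)=-2\nu(x-Y)\longrightarrow-2\nu(Y)>0\qquad(x\to0).$$
Take $B$ to be a small ball centred at $0$.

(iii) If $\Delta\gamma\in L^1$, then $\nu(\mathbb R^n)=c=0$. Since $\gamma\ne0$, we have $\nu\neq0$, and so $\nu\not\ge0$.

Given $v$, the function $\Delta Kv=\Delta\gamma*\tilde v$ is continuous and not identically zero. By the symmetry $u\mapsto-u$, we may assume it is positive at some $x_0$. Reset $v$ to $1$ on a small ball $B$ centred at $x_0$. The resulting change in $\tilde v$ is bounded by $2$ and small in $L^2$. Since $\Delta\gamma\in L^1$, the change in $\Delta Kv$ is uniformly small. So $\Delta Kv$ keeps a positive lower bound on $B$. ∎

## 6. Non-uniqueness

We build a kernel with a sequence of increasingly unstable Fourier modes. When one mode reaches the obstacle, the multiplier $\lambda$ excites the next coarser mode. This cascade arrives from infinite frequency in finite time.

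### The kernel and the datum

Fix an integer $N\ge12/\alpha$ and a large power of two $k_1$, depending only on $\alpha$ and $N$. Put
$$k_{j+1}=k_j^N,\qquad a_j=k_j^{\alpha-2},\qquad\sigma_j=k_j^\alpha,\qquad t_j=k_j^{-\alpha/2},\qquad\chi_j(x)=\cos k_jx.$$
Let $0\le\vartheta\in C_c^\infty(\mathbb R)$ be even and equal to $1$ on $[-2\pi,2\pi]$. Define
$$\gamma=\vartheta\cdot\Big(1+\frac1\pi\sum_ja_j\chi_j\Big).$$
Since $\sum_jk_j^{\alpha-1}\min(2,k_j|h|)\le C|h|^{1-\alpha}$, we have $\gamma\in C^{1,1-\alpha}$. Conditions (H1) and (H2) hold, and $c_\gamma=2\pi$ on $\Omega$. We take $c_F=2\pi$, so that $\xi\equiv0$.

We look for even solutions and work on $(0,\pi)$. In this section all products and norms refer to the measure $\frac2\pi dx$, for which the $\chi_j$ are orthonormal. The constant term of the kernel contributes a conserved constant, which we absorb into $w$. It therefore suffices to solve (1) on $(0,\pi)$ with
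$$Kv=\sum_ja_j(v,\chi_j)\chi_j$$
and to reflect evenly. Proposition 2 applies to this operator.

Let $u_*$ equal $0,\frac14,\frac12$ on the three successive thirds of $(0,\pi)$. Put
$$\Phi(s)=\tfrac2\pi\cos\tfrac{\pi s}2,\qquad h_*=\Phi'(u_*).$$
Each $k_j$ is even and not divisible by $3$. So a step function $f$ with jumps $J_1,J_2$ at $\pi/3,2\pi/3$ satisfies $|(f,\chi_j)|=\sqrt3\,|J_1-J_2|/(\pi k_j)$. Hence
$$(u_*,\chi_j)=0,\qquad|(h_*,\chi_j)|=\frac\theta{k_j},\qquad\theta=\frac{\sqrt3}\pi\Big(2\sin\frac\pi8-\sin\frac\pi4\Big)\in(0,1).\tag{13}$$
In particular $Ku_*=0$, so $u\equiv u_*$, $w\equiv0$ is a solution.

### A rearrangement fact

Divide $(0,\pi)$ into $\ell$ equal cells, and let $\Pi$ denote averaging over the cells. Among functions $|v|\le1$ with average $s$ on a cell, the largest possible average of $\pm v\cos\ell x$ is $\Phi(s)$. It is attained by a pure function with at most one jump. Consequently
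$$|(f,\cos\ell x)|\le(\Phi(\Pi f),1)\qquad(f\in\mathcal K).\tag{14}$$
Also, for $q\in\mathcal K$ and $b\in\mathbb R$ there is $v\in\mathcal K$ with
$$\Pi v=\Pi q,\qquad\|v-q\|_{-1}\le C/\ell,\qquad b\,(v,\cos\ell x)=|b|\,(\Phi(\Pi q),1).\tag{15}$$
The middle bound holds because $\|f\|_{-1}$ is the $L^2$ norm of $\int_0^xf$, and the primitive of $v-q$ vanishes at the cell endpoints.

### The cascade

**Lemma 7.** *Let $k_1$ be sufficiently large. For any $J\ge1$, let $u$ be a solution from Proposition 2 with datum $u_*+\frac14\chi_J$. Then $Q(t_j)\ge a_j/64$ for $1\le j\le J$.*

*Proof.* Put $b_i=(u,\chi_i)$. Then $\sum b_i^2\le2$, and $Q=\sum a_ib_i^2$ is nondecreasing by (7). The claim holds for $j=J$, because $Q(0)=a_J/16$.

Suppose it holds for $j+1\le J$ but fails for $j$. Write
$$k=k_j,\quad\sigma=\sigma_j,\quad T=t_j\le1,\quad\ell=k_{j+1},\quad a=a_{j+1},\quad b=b_{j+1}.$$
Our choices give
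$$a\le\ell^{-1}\le k^{-12},\qquad t_{j+1}=\ell^{-\alpha/2}\le k^{-6},\qquad a_{j+2}\le a^2.$$
Let $P$ be the orthogonal projection onto the span of $\chi_1,\dots,\chi_j$, and set
$$r=u-u_*-Pu,\qquad\beta=\sum_{i\le j}|b_i|,\qquad z=w+PKu.$$
Below, $t\in[0,T]$, and $C$ and $c_0>0$ denote absolute constants.

**Step 1: upper bounds.** Since $Q\le a_j/64$, we have $\beta\le\frac18\sum_{i\le j}\sqrt{a_j/a_i}\le\frac14$. Thus $|u_*+Pu|\le\frac34$, and so $\lambda r\ge|\lambda|/4$.

The function $r=(I-P)(u-u_*)$ has mean zero, and $P$ commutes with $\mathcal G$. Testing the equation with $\mathcal Gr$ gives
$$\tfrac12\tfrac d{dt}\|r\|_{-1}^2+(\lambda,r)=\sum_{i>j}a_ib_i^2\le ab^2+2a^2.\tag{16}$$
Since $\|r(0)\|_{-1}^2\le\ell^{-2}\le a$, we obtain
$$\|r(t)\|_{-1}^2+\int_0^T\|\lambda\|_{L^1}\le Ca.\tag{17}$$

Testing with $\chi_i$ gives $b_i'=\sigma_ib_i-k_i^2(\lambda,\chi_i)$, and $b_i(0)=0$ for $i\le j$. Duhamel's formula and (17) yield
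$$\beta(t)\le Ck^2ae^{\sigma t},\qquad\Big|\int_0^Te^{-\sigma t}(\lambda,\chi_j)\,dt\Big|=\frac{e^{-\sigma T}|b_j(T)|}{k^2}\le e^{-\sigma T}.\tag{18}$$

By (7), $\int_0^t\|w_x\|^2\le Q(t)\le\beta(t)+2a$. Also $\|(PKu)_x\|^2\le\beta$, because $a_ik_i\le1$. Hence $\int_0^t\|z_x\|\le Ck\sqrt a\,e^{\sigma t/2}$. Integrating by parts in time, we get
$$\int_0^Te^{-\sigma t}\|z_x\|\,dt\le Ck\sqrt a.\tag{19}$$

**Step 2: the finer mode stays large.** We have $t_{j+1}\le1/(2\sigma)$ and $1/\sigma\le T$. For $t_{j+1}\le t\le1/\sigma$, the induction hypothesis and (18) give
$$ab^2\ge Q-\beta^2-2a^2\ge a/64-Ck^4a^2\ge a/256.$$
Since $\sigma\le k$, it follows that
$$\int_0^Te^{-\sigma t}|b|\,dt\ge c_0/k.\tag{20}$$

**Step 3: a test function for the obstacle inequality.** Put $\varepsilon=\frac14(h_*,\chi_j)$, so that $|\varepsilon|=\theta/(4k)$. Let
$$q=u_*+Pu+\varepsilon\chi_j\in\mathcal K.$$
Then $q-u=\varepsilon\chi_j-r$ and $(q,\chi_{j+1})=0$. For a.e. fixed $t$, choose $v$ as in (15). Since $\lambda u=|\lambda|$,
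$$0\ge(\lambda,v-u)=(\lambda,v-q)+\varepsilon(\lambda,\chi_j)-(\lambda,r).$$
We have $\|\lambda-z-ab\chi_{j+1}\|\le Ca^2$, so (15) gives
$$(\lambda,v-q)\ge a|b|\,(\Phi(\Pi q),1)-C\|z_x\|/\ell-Ca^2.$$
Set $D=(\Phi(\Pi q),1)-|b|$. Combining the last two displays with (16) gives
$$\tfrac12\tfrac d{dt}\|r\|_{-1}^2+a|b|D+\varepsilon(\lambda,\chi_j)\le C\|z_x\|/\ell+Ca^2.\tag{21}$$

To bound $D$ from below, use (14) and expand $\Phi$ about $u_*$. Since $-2\le\Phi''\le0$ on $[-1,1]$,
$$D\ge(\Phi(\Pi q)-\Phi(\Pi u),1)\ge(\Pi h_*,\varepsilon\chi_j-r)-\|\Pi q-u_*\|^2.$$
The functions $u_*$ and $h_*$ are constant on all but two cells. Therefore
$$\|\Pi h_*-h_*\|\le C\ell^{-1/2},\qquad\|\Pi q-u_*\|^2\le3\varepsilon^2+3\beta^2+C/\ell.$$
Since $h_*$ is a step function, (17) also gives
$$|(h_*,r)|\le C\sup_x\Big|\int_0^xr\Big|\le C\|r\|_{-1}^{1/2}\|r\|^{1/2}\le Ca^{1/4}\le Ck^{-3}.$$
Finally, $(h_*,\varepsilon\chi_j)=4\varepsilon^2$. For large $k_1$ we conclude that
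$$D\ge\varepsilon^2-Ck^{-3}-3\beta^2\ge\tfrac12\varepsilon^2-\beta.\tag{22}$$

**Step 4: contradiction.** Multiply (21) by $e^{-\sigma t}$ and integrate over $(0,T)$. After an integration by parts, the first term contributes at least $-\frac12\|r(0)\|_{-1}^2\ge-\ell^{-2}$. Using (18), (19), (20) and (22), we find
$$c_0\,a\,k^{-3}\le\ell^{-2}+e^{-\sigma T}+Ck\sqrt a/\ell+Ck^2a^2.$$
Dividing by $a=\ell^{\alpha-2}$ gives
$$c_0k^{-3}\le k^{-12}+k^{2N}e^{-k^{\alpha/2}}+Ck^{-5}+Ck^{-10}.$$
This is false for every $k\ge k_1$ once $k_1$ is large. ∎

*Proof of Theorem C.* As $J\to\infty$, the data $u_*+\frac14\chi_J$ converge weakly to $u_*$. By Remark 3, a subsequence of the solutions converges weakly at every time to a solution $u$ with datum $u_*$ that satisfies (7).

Since $K$ is compact, Lemma 7 gives $Q(t_j)\ge a_j/64$ for every $j$. As $Q$ is nondecreasing and $t_j\to0$, we have $Q(t)>0$ for all $t>0$. But $Ku_*=0$, so $u(t)\ne u_*$ for all $t>0$.

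For each $s\ge0$, one may remain at $u_*$ until time $s$ and then follow $u(t-s)$. These are distinct solutions with the same datum. ∎

## 7. Limits of the results

Theorem A does not cover kernels whose Laplacian is not a measure, such as discontinuously truncated kernels or kernels more singular than the Newtonian one. Parts (ii) and (iii) do not say whether the mushy region later disappears. Theorem C is proved only in the one-dimensional regional setting. That suffices to show that the hypothesis $\xi>0$ cannot be removed from [1, Theorem 4.2].
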